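\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\cN}{{\cal N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Mesh-Independent Complexity of\\
Primal-Dual Interior-Point Methods\\ for the Obstacle Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the standard long-step primal-dual method solves the
finite-difference obstacle problem to accuracy $\eps$ in
$O(\ln\frac1\eps)$ iterations, with a constant that does not depend on the
mesh. The result holds in every dimension. Our only structural assumption is
that the continuous problem is nondegenerate and has a {\em regular free
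boundary}. The order of the bound is exact for accuracies above the square of
the mesh size. We also show that the assumption cannot be dropped. On a grid
with $N$ nodes, following the central path can take $\Omega(N^{1/3})$ steps
per constant reduction of the duality gap, and mesh independence fails for a
single infinitely differentiable obstacle.
\end{abstract}

\section{Introduction}

\noindent{\bf Motivation.}
Interior-point methods usually need few iterations, even for very large
problems \cite{Gon}. Their general theory does not explain this. For $N$
inequalities it gives $O(\sqrt N\ln\frac1\eps)$ iterations for short-step
methods and $O(N\ln\frac1\eps)$ for long-step ones \cite{KMY,Wri}. For a
discretized variational inequality, $N$ is the number of grid nodes, so these
bounds blow up under refinement. One would like to know whether the methods
are in fact {\em mesh-independent}.

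For optimal control problems with bounds on the control, or with regularized
state constraints, linear convergence in function space is known
\cite{Wei,UU,PTW}. These results use the smoothing property of the
control-to-state map. In the obstacle problem, the model elliptic variational
inequality, the multiplier is a second derivative of the solution, and there
is no such smoothing.

To our knowledge, the best bound for a plain barrier method on this problem is
due to Vladu \cite{Vla}. He showed that $O(N^{1/3})$ predictor-corrector steps
halve the barrier parameter in every nonnegative quadratic program with a
symmetric M-matrix. Liu, Sidford and Tu \cite{LST} obtained steps of constant
length for M-matrix scaling. They need a sign condition on the linear term,
which in our setting makes the obstacle inactive, and they point out that
their argument fails for quadratic programs. Other results concern different
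algorithms. These include a combinatorial solver with nearly linear running
time \cite{CPW}, the proximal Galerkin method \cite{KS}, and a multigrid
barrier method for nonlinear elliptic equations, analyzed under a reverse
H\"older hypothesis on its central path \cite{Loi}. The iteration count of the
primal-dual active set method grows under refinement \cite{PH}.

In this paper we show that the classical long-step method, without
modification, is mesh-independent when the free boundary is regular. We assume
nothing about the central path or the discrete solutions, which need not be
strictly complementary. We measure the predictor direction by the distance to
the boundary of the orthant, and not in the local Euclidean norm. This measure
was used for self-scaled cones in \cite{NT}, for predictor steps with barriers
of negative curvature in \cite{NTu}, and for M-matrices in \cite{LST}. Our
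main task is to bound it uniformly in the mesh size and in the duality gap. We
complement this by two lower bounds. One of them shows that for general
M-matrices, path-following in a fixed two-sided neighborhood cannot improve
the exponent $\frac13$.

\medskip\noindent{\bf Contents.}
In Section \ref{sc-Meas} we reduce the analysis of the Newton direction to one
scalar quantity. Section \ref{sc-Ass} introduces our assumption. In Section
\ref{sc-Loc} we locate the points of a neighborhood of the central path
relative to the free boundary. Section \ref{sc-Eff} contains the main
estimate, Theorem \ref{th-Rho}. In Section \ref{sc-Met} we derive mesh
independence (Theorem \ref{th-Main}) and show that the rate is exact. Section
\ref{sc-Low} constructs obstacles with long central paths (Theorem
\ref{th-Low}). Section \ref{sc-Disc} discusses the scope of the results.

\medskip\noindent{\bf Notation and generalities.}
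Let $\Omega=(0,1)^d$. An {\em obstacle} is a function
$\psi\in C^\infty(\bar\Omega)$ with $\psi<0$ on $\partial\Omega$. Denote by
$u_*$ the solution of the problem
$$
\min\Big\{\tfrac12\int_\Omega|\nabla u|^2:\ u\in H^1_0(\Omega),\ u\ge\psi\Big\},
$$
and put $x_*=u_*-\psi$. The {\em contact set} $\Lambda=\{x_*=0\}$ is a compact
subset of $\Omega$, and $u_*$ is harmonic outside it. The {\em free boundary}
is $\Gamma=\partial\Lambda$.

Consider the uniform grid in $\bar\Omega$ with step $h=1/n$, $n\ge2$. Let
$\Omega_h$ be the set of its $N=(n-1)^d$ interior nodes. For a function $w$ on
the grid, define
$$
Aw(p)=\frac1{h^2}\sum_{q\sim p}\big(w(p)-w(q)\big),\qquad p\in\Omega_h,
$$
where $q$ runs over the $2d$ neighbors of $p$. Products, quotients and
inequalities are understood nodewise, $\la\cdot,\cdot\ra$ is the standard
inner product on $\Omega_h$, and $t_+=\max\{t,0\}$. The operator $A$ is
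symmetric and positive definite on functions vanishing on $\partial\Omega$. It
satisfies the {\em maximum principle}: if $D\ge0$, $Aw+Dw\ge0$ on $\Omega_h$,
and $w\ge0$ at the boundary nodes, then $w\ge0$.

The discrete problem is
\begin{equation}\label{prob}
\min\big\{f(u)=\tfrac12h^d\la Au,u\ra:\ u\ge\psi\text{ on }\Omega_h,\
u=0\text{ on }\partial\Omega\big\}.
\end{equation}
With a feasible $u$ we always associate
$$
x=u-\psi,\qquad s=Au,\qquad \mu=\mu(u)=\tfrac1N\la s,x\ra .
$$
If $s\ge0$, then by convexity $f(u)-\min f\le h^d\la s,x\ra\le\mu$. Thus $\mu$
measures accuracy on the same scale for all meshes. For $0<\gamma<1<R\le\infty$
define the neighborhood of the central path
$$
\cN(\gamma,R)=\{u:\ x>0,\ s>0,\ \gamma\mu\le xs\le R\mu\text{ on }\Omega_h\}.
$$
The set $\cN(\gamma,\infty)$ is the usual wide neighborhood. Whenever we write
$R$, it is finite.

In Sections \ref{sc-Meas}--\ref{sc-Met} we consider points with
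$\mu\le\bar\mu$ for a fixed $\bar\mu$. The letters $c$ and $C$ denote positive
constants, which may change from line to line. They depend on $d$, $\psi$,
$\gamma$, $R$, $\bar\mu$ and the parameters of the method, but {\em never on
$h$, $\mu$ or $u$}.

The following comparison lemma is used throughout.

\begin{lemma}\label{lm-Comp}
Let $u\in\cN(\gamma,R)$, and let $V$ be a function on the grid.

{\rm(a)} If $V\ge u$ at the boundary nodes, and $V>\psi$ and
$AV\ge R\mu/(V-\psi)$ on $\Omega_h$, then $u\le V$.

{\rm(b)} If $V\le u$ at the boundary nodes, and $AV\le0$ at all interior nodes
where $V>\psi$, then $u\ge V$.
\end{lemma}
\begin{proof}
At a positive maximum of $u-V$ we would have $Au\ge AV$. But there
$Au\le R\mu/x<R\mu/(V-\psi)\le AV$. At a positive maximum of $V-u$ we would
have $V>\psi$ and $AV\ge Au>0$.
\end{proof}

\section{Measuring the Newton direction}\label{sc-Meas}

Given $u$ with $x,s>0$ and a right-hand side $r$, the Newton direction is
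defined by
\begin{equation}\label{eq-Newt}
s\,\delta x+x\,\delta s=r,\qquad \delta s=A\,\delta x,\qquad
\delta x=0\text{ on }\partial\Omega .
\end{equation}
The predictor direction corresponds to $r=-xs$. It equals $-v$, where
\begin{equation}\label{eq-V}
Av+\frac sx\,v=s\ \text{ on }\Omega_h,\qquad v=0\text{ on }\partial\Omega .
\end{equation}
By the maximum principle, $v\ge0$. Define
$$
\rho(u)=\max_{\Omega_h}\frac vx .
$$
Then $1/\rho(u)$ is the largest step along $-v$ that preserves the constraint
$u\ge\psi$. This single number controls all Newton directions.

\begin{lemma}\label{lm-Dir}
If $|r|\le\beta xs$, then
\begin{equation}\label{eq-Dir}
|\delta x|\le\beta\rho(u)\,x,\qquad|\delta s|\le\beta(1+\rho(u))\,s .
\end{equation}
For $u\in\cN(\gamma,\infty)$ we always have
\begin{equation}\label{eq-Crude}
\rho(u)\le\sqrt{N/\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
We have $A\,\delta x+\frac sx\delta x=\frac rx$ and $|\frac rx|\le\beta s$.
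Hence $|\delta x|\le\beta v$ by the maximum principle. The second bound in
\eqref{eq-Dir} follows from
$\frac{\delta s}s=\frac r{xs}-\frac{\delta x}x$.

Multiplying \eqref{eq-V} by $v$ gives $\sum xs\,(v/x)^2\le\sum xs\,(v/x)$. By
the Cauchy--Schwarz inequality, the left-hand side is at most $N\mu$. Since
$xs\ge\gamma\mu$, we get \eqref{eq-Crude}.
\end{proof}

Estimate \eqref{eq-Crude} is the source of the dependence on $N$ in the
general theory. We will replace it by a constant. We begin with two simple
bounds.

\begin{lemma}\label{lm-Basic}
For $u\in\cN(\gamma,R)$ we have $x\ge c\mu$ and $s\le C$.
\end{lemma}
\begin{proof}
Let $p$ minimize $x$ over the whole grid. If $p\in\partial\Omega$, then
$x(p)=-\psi(p)\ge c\mu$, because $\mu\le\bar\mu$. Otherwise $Ax(p)\le0$, so
$s(p)\le A\psi(p)\le C$ and $x(p)\ge\gamma\mu/C$. Finally,
$s\le R\mu/x\le C$.
\end{proof}

\section{Main assumption}\label{sc-Ass}

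A point $p\in\Gamma$ is called {\em regular} if
$\limsup_{t\to0}t^{-d}\,{\rm vol}\{q\in\Lambda:|q-p|\le t\}>0$.

\begin{assumption}\label{ass}
The contact set is nonempty, $\Delta\psi<0$ on $\Lambda$, and all points of
$\Gamma$ are regular.
\end{assumption}

We use the following classical consequences \cite{Caf,KN}; see also
\cite[Chapters 1 and 2]{Fri}. The function $u_*$ belongs to $C^{1,1}$. The set
$\Gamma$ is a compact $C^\infty$ hypersurface, which has $\Lambda$ on one side
and $\Omega\setminus\Lambda$ on the other. The function $u_*$ is $C^\infty$ up
to $\Gamma$ from the outer side. It is also smooth up to $\partial\Omega$,
since odd reflections extend it harmonically across the faces of the cube.

Both $x_*$ and $\nabla x_*$ vanish on $\Gamma$. Therefore, at $p\in\Gamma$
with unit normal $\nu$, the Hessian taken from the outer side is
\begin{equation}\label{eq-Hess}
\nabla^2x_*(p)=|\Delta\psi(p)|\,\nu\nu^T .
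\end{equation}

It is convenient to replace the signed distance to $\Gamma$ by a superharmonic
function.

\begin{lemma}\label{lm-Theta}
Let Assumption \ref{ass} hold. There exist a $1$-Lipschitz function
$\theta\in C^\infty(\bar\Omega)$ and constants $\kappa,\tau,h_0\in(0,1]$ such
that $\Lambda=\{\theta\le0\}$, $\min\theta<-\tau$, $\theta>\tau$ on
$\partial\Omega$, and
\begin{equation}\label{eq-Growth}
\kappa\theta_+^2\le x_*\le C\theta_+^2 .
\end{equation}
Moreover, for $h\le h_0$ and $p\in\Omega_h$,
\begin{equation}\label{eq-ATheta}
A\theta(p)\ge\kappa\ \text{ if }\theta(p)\ge-\tau,\qquad
\frac1{h^2}\sum_{q\sim p}(\theta(q)-\theta(p))^2\ge\kappa\
\text{ if }|\theta(p)|\le\tau,
\end{equation}
and
\begin{equation}\label{eq-Cons}
\begin{array}{rl}
Au_*(p)\ge\kappa&\text{if }\theta(p)<-h,\\
-Ch\le Au_*(p)\le C&\text{if }|\theta(p)|\le h,\\
|Au_*(p)|\le Ch^2&\text{if }\theta(p)>h.
\end{array}
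\end{equation}
\end{lemma}
\begin{proof}
Take an open ball $B\supset\bar\Omega$, and solve $-\Delta\theta=1$ in
$B\setminus\Lambda$ with zero boundary values. The solution is positive and
smooth up to $\Gamma$. By Hopf's lemma, $\nabla\theta\ne0$ on $\Gamma$. Extend
$\theta$ to a smooth function that is negative in the interior of $\Lambda$,
and scale it so that $|\nabla\theta|\le1$ on $\bar\Omega$.

Near $\Gamma$, the function $|\theta|$ is comparable with the distance to
$\Gamma$. So \eqref{eq-Growth} follows from \eqref{eq-Hess} near $\Gamma$, and
from compactness elsewhere. For small $\tau$, the function $-\Delta\theta$ is
bounded away from zero on $\{\theta\ge-\tau\}$, and so is $|\nabla\theta|$ on
$\{|\theta|\le\tau\}$. Taylor's formula gives \eqref{eq-ATheta}.

If $\theta(p)<-h$, then $p$ and its neighbors lie in $\Lambda$, and
$Au_*(p)=-\Delta\psi(p)+O(h^2)$. If $\theta(p)>h$, then the segments joining
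$p$ to its neighbors avoid $\Lambda$. On them $u_*$ is harmonic and has
bounded fourth derivatives. This proves the first and last lines of
\eqref{eq-Cons}.

Let $|\theta(p)|\le h$. The upper bound holds because $u_*\in C^{1,1}$. For
the lower bound, take $p_0\in\Gamma$ with $|p-p_0|\le Ch$, and let $\nu$ be the
normal at $p_0$. By \eqref{eq-Hess}, and since $x_*=0$ on $\Lambda$, we have
$$
\partial_i^2x_*\le|\Delta\psi(p_0)|\,\nu_i^2+Ch
$$
almost everywhere within distance $2h$ of $p$. The second difference quotient
of $x_*$ in direction $i$ then obeys the same bound. Summing over $i$ gives
$Ax_*(p)\ge-|\Delta\psi(p_0)|-Ch$. It remains to add
$A\psi(p)\ge|\Delta\psi(p_0)|-Ch$.
\end{proof}

From now on, and until the end of Section \ref{sc-Met}, Assumption \ref{ass}
is in force.

\section{Bounding the points of the neighborhood}\label{sc-Loc}

All our comparison functions come from one family. Powers of a distance-like
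function are a standard tool for singular elliptic equations \cite{CRT}. Fix a
nondecreasing function $\varphi\in C^2(\mathbb R)$ with $\varphi(z)=0$ for
$z\le0$ and $\varphi(z)=\sqrt z$ for $z\ge1$. For parameters $k\ge2$ and
$L\ge h$ with $kL\le\tau$, put
\begin{equation}\label{eq-W}
z=k+\frac\theta L,\qquad w=L^2\varphi(z).
\end{equation}

\begin{lemma}\label{lm-W}
There are constants $c_1,C_1>0$, independent of $k$ and $L$, such that for
$h\le h_0$,
\begin{equation}\label{eq-AW}
Aw\ge-C_1\ \text{ on }\Omega_h,\qquad
Aw\ge c_1z^{-3/2}\ \text{ at the nodes with }z\ge2 .
\end{equation}
\end{lemma}
\begin{proof}
For $q\sim p$ we have $|z(q)-z(p)|\le h/L\le1$. By Taylor's formula,
$$
Aw\ge L\varphi'(z)A\theta-d\max|\varphi''| .
$$
Since $L\le1$ and $\varphi'$, $\varphi''$, $A\theta$ are bounded, this gives
the first inequality.

For $z\ge2$ and $|t|\le1$ we have
$\varphi(z+t)\le\varphi(z)+\frac12tz^{-1/2}-\frac1{16}t^2z^{-3/2}$. Hence at
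a node $p$ with $z\ge2$,
$$
z^{3/2}Aw\ \ge\ \frac{Lz}2A\theta+\frac1{16h^2}\sum_{q\sim p}(\theta(q)-\theta(p))^2 .
$$
Here $\theta(p)\ge-kL\ge-\tau$, so both terms are nonnegative by
\eqref{eq-ATheta}. If $\theta(p)\le\tau$, the second term is at least
$\kappa/16$. Otherwise $Lz\ge\tau$, and the first term is at least
$\kappa\tau/2$.
\end{proof}

The natural length scale of a point $u$ is
$$
\ell=\max\{h,\sqrt\mu\}.
$$
We show that $u$ detects the free boundary up to a distance of order $\ell$.
As in \cite{BC}, we combine a pointwise error bound with the quadratic growth
of $x_*$.

\begin{theorem}\label{th-Loc}
There are constants $\ell_0>0$, $K\ge1$ and $C_2$ such that every
$u\in\cN(\gamma,R)$ with $\ell\le\ell_0$ satisfies
\begin{align}
x&\ge c\,\theta^2&&\text{where }\theta\ge K\ell,\label{eq-Out}\\
x&\le C_2\,\mu&&\text{where }\theta\le-K\ell,\label{eq-In}\\
x&\le C(\ell^2+\theta_+^2)&&\text{everywhere}.\label{eq-Up}
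\end{align}
\end{theorem}
\begin{proof}
We take $\ell_0\le h_0$ so small that the condition $kL\le\tau$ holds for both
choices of parameters below. In both cases $z\le C/h$, and therefore
\begin{equation}\label{eq-HZ}
h^2\le C\sqrt h\,z^{-3/2}\qquad\text{where }z\ge2.
\end{equation}

For the lower bound, take $k=2$, $L=\ell$ in \eqref{eq-W}, and let
$V=u_*-Bw$ with a constant $B>0$. The inequality $V>\psi$ is possible only
where $\theta>0$, and there $z>2$. If $0<\theta\le h$, then $z\le3$ and
$Au_*\le C$. If $\theta>h$, then $Au_*\le Ch^2$. In both cases
$Au_*\le Cz^{-3/2}$. By \eqref{eq-AW}, $AV\le0$ at all these nodes when $B$ is
large enough. Lemma \ref{lm-Comp}(b) and \eqref{eq-Growth} now give
$$
x\ge\kappa\theta^2-B\ell^2\sqrt{2+\theta/\ell}\qquad\text{where }\theta\ge0 .
$$
This implies \eqref{eq-Out} for every sufficiently large $K$.

For the upper bounds, take $k=3$ and $L=S\ell$, with a constant $S\ge1$ to be
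chosen. Let
$$
V=u_*+\frac{2R}\kappa\,\mu+bw,\qquad b=\frac\kappa{2C_1}.
$$
We check the conditions of Lemma \ref{lm-Comp}(a). Where $\theta<-h$, we have
$$
AV\ge\kappa-bC_1=\frac\kappa2\ge\frac{R\mu}{V-\psi}.
$$
Where $\theta\ge-h$, we have $z\ge2$, and $z\le4$ if $|\theta|\le h$. Thus
\eqref{eq-Cons} and \eqref{eq-HZ} give $Au_*\ge-C\sqrt h\,z^{-3/2}$. For small
$\ell_0$ it follows that
$$
AV\ge\tfrac12bc_1z^{-3/2}.
$$
At the same nodes,
$$
V-\psi\ge bL^2\sqrt z+\kappa\theta_+^2\ge cL^2z^2,
$$
with $c$ independent of $S$. Indeed, for $z\le6$ we use the first term, and
for $z>6$ we have $\theta\ge Lz/2$. Hence
$R\mu/(V-\psi)\le R/(cS^2z^2)$. For large $S$ this does not exceed
$\frac12bc_1z^{-3/2}$.

Consequently $x\le x_*+\frac{2R}\kappa\mu+bw$, which implies \eqref{eq-Up}.
Both $x_*$ and $w$ vanish where $\theta\le-3S\ell$. So \eqref{eq-In} holds for
$K\ge3S$.
\end{proof}

\section{Efficiency of the predictor step}\label{sc-Eff}

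Equation \eqref{eq-V} describes a diffusion with source $s$ and absorption
rate $s/x$. By \eqref{eq-In}, the absorption is strong inside the contact set.
By \eqref{eq-Out}, the source decays quadratically outside it. Together these
facts give our main estimate.

\begin{theorem}\label{th-Rho}
For every mesh and every $u\in\cN(\gamma,R)$ with $\mu\le\bar\mu$, we have
$\rho(u)\le C$.
\end{theorem}
\begin{proof}
Decrease $\ell_0$ so that $(K+2)\ell_0\le\tau$. If $h>\ell_0$, then $N$ is
bounded and \eqref{eq-Crude} applies. If $\sqrt\mu>\ell_0$, then $x\ge c$ and
$s\le C$ by Lemma \ref{lm-Basic}. The function $p\mapsto p_1(1-p_1)$ is
nonnegative, and $A$ maps it to the constant $2$. So $v\le C$ by the maximum
principle, and $\rho(u)\le C$.

Assume now that $\ell\le\ell_0$. Put $a=\ell\sqrt\mu$. Then
\begin{equation}\label{eq-a}
\mu\le a\le\ell^2,\qquad\frac\mu a=\frac a{\ell^2}.
\end{equation}
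Take $k=K+2$ and $L=\ell$ in \eqref{eq-W}, and define
$$
W=a\Big(B_0+\frac B{\ell^2}\,w\Big),\qquad B>0,\quad B_0\ge\max\{1,C_2\}.
$$
We claim that for suitable constants $B$ and $B_0$,
\begin{equation}\label{eq-Super}
AW\ge s\Big(1-\frac Wx\Big)\quad\text{on }\Omega_h .
\end{equation}

Consider first a node with $\theta\ge-K\ell$, that is, $z\ge2$. Since
$W\ge a$, the right-hand side of \eqref{eq-Super} is nonpositive if $x\le a$.
In all cases it is at most $R\mu/\max\{x,a\}$. If $\theta\le K\ell$, then
$z\le2K+2$, and we bound this quantity by $R\mu/a=Ra/\ell^2$. If
$\theta>K\ell$, then $\theta\ge\ell z/4$, and by \eqref{eq-Out} we bound it by
$C\mu/(\ell z)^2\le Ca/(\ell z)^2$. Thus in both cases the right-hand side is
at most $Ca\ell^{-2}z^{-3/2}$. By \eqref{eq-AW}, the left-hand side is at
least $Bc_1a\ell^{-2}z^{-3/2}$. We fix $B$ so large that \eqref{eq-Super}
holds at these nodes.

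At a node with $\theta<-K\ell$ we have $x\le C_2\mu\le C_2a$, and
$$
\frac sx\ge\frac{\gamma\mu}{x^2}\ge\frac\gamma{C_2^2\ell^2}.
$$
Therefore
$$
s\Big(1-\frac Wx\Big)=-\frac sx(W-x)\le-\frac{\gamma(B_0-C_2)}{C_2^2}\cdot\frac a{\ell^2},
\qquad AW\ge-BC_1\frac a{\ell^2}.
$$
So \eqref{eq-Super} holds here too, once $B_0$ is large enough.

By \eqref{eq-V}, \eqref{eq-Super} and the maximum principle,
\begin{equation}\label{eq-VB}
v\le W\le Ca\sqrt{1+\theta_+/\ell}.
\end{equation}
It remains to compare this bound with $x$ at a node $p$. If
$\theta(p)\ge K\ell$, then $v\le C\theta^2\le Cx$ by \eqref{eq-a} and
\eqref{eq-Out}. Otherwise $v\le Ca$ at $p$ and at its neighbors. This is
sufficient if $x(p)\ge a$. It is also sufficient if $\ell=\sqrt\mu$, since
then $a=\mu\le Cx$ by Lemma \ref{lm-Basic}.

In the remaining case, $\ell=h$ and $x(p)<a$. Then $s(p)\ge\gamma\mu/a$, and
equation \eqref{eq-V} at $p$ yields
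$$
\frac{v(p)}{x(p)}\le1+\frac1{h^2s(p)}\sum_{q\sim p}v(q)
\le1+\frac{Ca^2}{\gamma h^2\mu}=1+\frac C\gamma .\qedhere
$$
\end{proof}

\section{Mesh-independent path-following method}\label{sc-Met}

We now analyze the long-step method of \cite{KMY,Wri}. Its parameters are
$\gamma\in(0,1)$ and $\sigma\in(\frac14,1)$. It uses no information about the
free boundary.
\begin{equation}\label{met}
\fbox{\parbox{0.82\textwidth}{
\centerline{\bf Long-step primal-dual method}\medskip
{\bf 1.} Choose $u_0\in\cN(\gamma,\infty)$.\medskip

{\bf 2. For $k\ge0$ iterate:}\smallskip

a) Solve \eqref{eq-Newt} at $u_k$ with $r=\sigma\mu-xs$. Put
$u(\alpha)=u_k+\alpha\,\delta x$.\smallskip

b) Find the largest $\bar\alpha\le1$ such that
$u(\alpha)\in\cN(\gamma,\infty)$ for all $\alpha\in[0,\bar\alpha]$.\smallskip

c) Set $u_{k+1}=u(\alpha_k)$, where $\alpha_k$ minimizes $\mu(u(\alpha))$ on
$[0,\bar\alpha]$.}}
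\end{equation}
Write $x(\alpha)$, $s(\alpha)$, $\mu(\alpha)$ for the quantities associated
with $u(\alpha)$. Then
\begin{equation}\label{eq-Step}
\begin{aligned}
x(\alpha)s(\alpha)&=(1-\alpha)xs+\alpha\sigma\mu+\alpha^2\delta x\,\delta s,\\
\mu(\alpha)&=(1-\alpha+\alpha\sigma)\mu+\tfrac{\alpha^2}N\la\delta s,\delta x\ra
\ \ge\ (1-\alpha+\alpha\sigma)\mu .
\end{aligned}
\end{equation}
In particular $\mu(\alpha)\ge\sigma\mu$, so $\bar\alpha$ is well defined.

The line search imposes only a lower bound on the products $xs$. The upper
bound, which we need for Theorem \ref{th-Rho}, is preserved automatically. The
next two lemmas hold for every obstacle.

\begin{lemma}\label{lm-R}
Let $R\ge\max\{\frac\sigma{2\sqrt\sigma-1},\frac9{4\gamma\sigma}\}$ and
$u_k\in\cN(\gamma,R)$. Then $u(\alpha)\in\cN(\gamma,R)$ for all
$\alpha\in[0,\bar\alpha]$.
\end{lemma}
\begin{proof}
From \eqref{eq-Newt} we get $4xs\,\delta x\,\delta s\le r^2$. Therefore, with
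$t=xs/\mu\in[\gamma,R]$,
$$
x(\alpha)s(\alpha)\le\frac{(xs+\alpha r/2)^2}{xs}=\mu\,g(t),\qquad
g(t)=\frac1t\Big(\big(1-\tfrac\alpha2\big)t+\tfrac{\alpha\sigma}2\Big)^2 .
$$
The function $g$ is convex. By \eqref{eq-Step}, it suffices to check that
$g\le R(1-\alpha+\alpha\sigma)$ at $t=\gamma$ and $t=R$. First,
$g(\gamma)\le\frac9{4\gamma}\le R\sigma$. Next, put
$e=\frac12+\frac\sigma{2R}$, so that $e\le\sqrt\sigma$. By convexity of the
square,
$$
g(R)=R(1-\alpha+\alpha e)^2\le R(1-\alpha+\alpha e^2)\le R(1-\alpha+\alpha\sigma).
\qedhere
$$
\end{proof}

A suitable starting point costs one linear system.

\begin{lemma}\label{lm-Start}
Let $u_0$ vanish on $\partial\Omega$ and solve $Au_0=t$, where $t$ is a
sufficiently large constant depending on $\psi$. Then
$u_0\in\cN(\gamma_0,R_0)$ and $c\le\mu(u_0)\le C$, with $\gamma_0$, $R_0$, $c$,
$C$ independent of $h$.
\end{lemma}
\begin{proof}
The function $\pi(p)=\prod_ip_i(1-p_i)$ satisfies $A\pi\le2$. By the maximum
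principle, $t\pi/2\le u_0\le tp_1(1-p_1)/2$. Since $\psi<0$ on
$\partial\Omega$, the function $t\pi/2-\psi$ is positive on $\bar\Omega$ for
large $t$. Hence $c\le x\le C$, while $s=t$.
\end{proof}

\begin{theorem}\label{th-Main}
Let Assumption \ref{ass} hold. Let $u_0\in\cN(\gamma,R_0)$ and
$\mu(u_0)\le\bar\mu$, with $R_0$ and $\bar\mu$ independent of $h$. Then there
is a constant $c>0$, independent of $h$, such that method \eqref{met}
satisfies
$$
\mu(u_{k+1})\le(1-c)\,\mu(u_k),\qquad k\ge0 .
$$
Hence, on every mesh, it solves problem \eqref{prob} to accuracy $\eps$ in at
most $\lceil\frac1c\ln\frac{\bar\mu}\eps\rceil$ iterations.
\end{theorem}
\begin{proof}
Fix $R\ge R_0$ as in Lemma \ref{lm-R}. All iterates belong to
$\cN(\gamma,R)$, and $\mu(u_k)$ does not increase. We have
$|r|\le xs/\gamma$. By Lemma \ref{lm-Dir} and Theorem \ref{th-Rho},
$$
|\delta x\,\delta s|\le C_3\,\mu
$$
for some constant $C_3\ge1$. Put
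$\hat\alpha=\min\{(1-\gamma)\sigma,\,1-\sigma\}/(2C_3)$. For
$\alpha\le\hat\alpha$, equations \eqref{eq-Step} give
$$
x(\alpha)s(\alpha)-\gamma\mu(\alpha)\ge\alpha(1-\gamma)\sigma\mu-2\alpha^2C_3\mu\ge0 .
$$
The products stay positive, so $x(\alpha)$ and $s(\alpha)$ do not change sign.
Thus $\bar\alpha\ge\hat\alpha$, and
$$
\mu(u_{k+1})\le\mu(\hat\alpha)\le\big(1-\hat\alpha(1-\sigma)+\hat\alpha^2C_3\big)\mu
\le\big(1-\tfrac12\hat\alpha(1-\sigma)\big)\mu .\qedhere
$$
\end{proof}

\begin{remark}\rm
The restriction $\sigma>\frac14$ is used only in Lemma \ref{lm-R}. Every
$\sigma\in(0,1)$ is allowed if Step b) uses $\cN(\gamma,R)$ instead of
$\cN(\gamma,\infty)$. Indeed, by \eqref{eq-Step},
$x(\alpha)s(\alpha)\le R\mu(\alpha)$ whenever $\alpha\le1$ and
$\alpha\le(R-1)\sigma/C_3$.
\end{remark}

No choice of directions and step sizes inside the neighborhood can make the
convergence superlinear uniformly in $h$.

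\begin{theorem}\label{th-Opt}
Let Assumption \ref{ass} hold. There are constants $\mu_1,c>0$ with the
following property. If a segment $[u,u']$ lies in $\cN(\gamma,R)$ and
$h^2\le\mu(u')\le\mu(u)\le\mu_1$, then $\mu(u')\ge c\,\mu(u)$.
\end{theorem}
\begin{proof}
Write $\mu(u)=\mu$ and $\mu(u')=\eta^2\mu$. We may assume that
$\eta\le1/(2K^2)$. Put $t=\sqrt{\eta\mu}$, so that
$t\ge K\sqrt{\mu(u')}\ge h$.

For small $\mu_1$, Theorem \ref{th-Loc} applies to both points, and there is a
node $q$ with $\theta(q)\le-K\sqrt\mu$. Walk along the grid from $q$ to
$\partial\Omega$, where $\theta>\tau\ge2t$. Each move changes $\theta$ by at
most $h$. So we meet an interior node $p$ with $t\le\theta(p)\le2t$.

By Lemma \ref{lm-Basic} and Theorem \ref{th-Loc},
$$
x(p)\le C\mu,\qquad s(p)\le C,\qquad c\eta\mu\le x'(p)\le C\eta\mu,
$$
and hence $s'(p)\le C\eta$. Similarly, $x(q)\ge c\mu$ and $s'(q)\ge c$. Now
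consider the point $\eta u+(1-\eta)u'$. Its product at $p$ is at most
$C\eta^2\mu$, and its product at $q$ is at least $c\eta\mu$. These products
differ by a factor of at most $R/\gamma$. Thus $\eta\ge c$.
\end{proof}

\begin{corollary}
For $h^2\le\eps<\mu_1$, every polygonal path in $\cN(\gamma,R)$ leading from
$\mu\ge\mu_1$ to $\mu\le\eps$ has at least $c\ln\frac{\mu_1}\eps$ segments.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th-Opt} to a part of the path that joins the levels $\mu_1$
and $\eps$ and stays between them.
\end{proof}

\section{Obstacles with long central paths}\label{sc-Low}

In this section $d=1$, and Assumption \ref{ass} is not imposed. As in
\cite{ABGJ}, we bound from below the number of segments of every polygonal
path in a neighborhood. Such a bound applies to method \eqref{met} by Lemma
\ref{lm-R}. For linear programming, a lower bound of order $N^{1/3}$ for a
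class of long-step methods was proved in \cite{TY}.

First we show that one segment cannot change $x$ by much unless it changes
$\mu$ by much.

\begin{lemma}\label{lm-Seg}
Let $[u,u']\subset\cN(\gamma,R)$ and $\mu(u),\mu(u')\in[\mu_-,\mu_+]$. Then
$x/x'\le4R\mu_+/(\gamma\mu_-)$ on $\Omega_h$.
\end{lemma}
\begin{proof}
The function $\mu(\cdot)$ is convex. So the product at the midpoint is at most
$R\mu_+$. This product is at least $xs'/4$, and $s'\ge\gamma\mu_-/x'$.
\end{proof}

Our obstacle consists of a shelf followed by a comb. The barrier pressure on
the shelf lifts the graph of $u$ off the comb. As $\mu$ decreases, the graph
comes down on the teeth one at a time, and each tooth costs a segment.

\begin{lemma}\label{lm-Comb}
Fix $\gamma$ and $R$. Let $\psi_0$ be an obstacle with $m=\max\psi_0\ge0$, and
let $\psi_0=m$ on an open interval $I$. There are positive constants $c_*$,
$C_*$, $H$, depending only on $\gamma$, $R$, $I$, such that for every small
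$h$ there is a function $\omega\in C^\infty_c(I)$ with these properties.

{\rm(i)} $0\le\omega\le H$, and $\omega=H$ on an open interval containing no
nodes. For each $k$, $\|\omega\|_{C^k}\le C^{(k)}Hh^{-k}$, where $C^{(k)}$
depends only on $k$.

{\rm(ii)} For each $\lambda>0$ and the obstacle $\psi_0+\lambda\omega$, every
polygonal path in $\cN(\gamma,R)$ leading from $\mu\ge C_*\lambda^2$ to
$\mu\le c_*\lambda^2$ has at least $c_*h^{-1/3}$ segments.
\end{lemma}
\begin{proof}
{\em Construction.} Put
$$
\mu_+=\frac{72}\gamma,\qquad\mu_-=\frac1{16R},\qquad D=\frac8{|I|},\qquad
H=8(1+R\mu_+)D^2 .
$$
Let $M$ be the largest even integer such that
\begin{equation}\label{eq-M}
R\mu_+DhM^3\le\frac{\gamma\mu_-}{64R\mu_+}.
\end{equation}
For small $h$, the number $M$ is of order $h^{-1/3}$. Let
$T=\lfloor|I|/(4Mh)\rfloor$ and $L=MTh$. For small $h$ we have $T\ge2$ and
$|I|/8\le L\le|I|/4$.

Use the coordinate $y=(p-p_0)/L$, where $p_0$ is a node nearest to the center
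of $I$. The mesh size becomes $\bar h=1/(MT)\le Dh$. The domain lies in
$[-D,D]$, and $[-1,1]$ lies inside $I$. The nodes $y_j=j/M$, $0\le j\le M$,
are called {\em teeth}. Prescribe the nodal values
$$
\omega(-1)=H,\qquad\omega(y)=H-1\ \ (-1<y<0),\qquad\omega(y_j)=H-\tfrac12y_j^2,
$$
and zero at all other nodes. Extend them by attaching to each node $p$ the
bump $\chi((\cdot-p)/h)$. Here $\chi$ is a fixed smooth function with values
in $[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on
$[-\frac14,\frac14]$. Property (i) is clear.

Replace $u$ by $(u-m)/\lambda$, do the same with the obstacle, and take
differences in the variable $y$. This multiplies all products $xs$, and $\mu$,
by $L^2/\lambda^2$. The new obstacle equals $\omega$ on $I$ and is nonpositive
elsewhere. The new boundary values of $u$ are nonpositive. It suffices to show
that, in these units, a path from $\mu_+$ to $\mu_-$ has at least $M/2$
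segments.

Let $u\in\cN(\gamma,R)$ with $\mu\in[\mu_-,\mu_+]$. Define
$$
\xi_j=M^2x(y_j),\qquad E=R\mu_+\bar hM^3 .
$$
By \eqref{eq-M}, $E\le\frac1{16}$ and $\frac1{8E}>\frac{4R\mu_+}{\gamma\mu_-}$.

\smallskip{\em The end teeth.} Let $P$ be the concave piecewise linear
function on $[-1,1]$ that vanishes on $[-1,0]$ and interpolates $-y^2/2$ at
the teeth. Put
$$
V(y)=\begin{cases}
H+2E/M^2+P(y)+R\mu(1-y^2),&|y|\le1,\\[2pt]
V({\rm sign}\,y)-\frac H{4D}(|y|-1)-R\mu(|y|-1)^2,&|y|>1 .
\end{cases}
$$
By the choice of $H$, we have $V\ge H/2$ on the whole domain, and the slope of
$V$ drops by at least $1$ at $y=\pm1$. At the other teeth it drops by at least
$1/(2M)$. So at $y=-1$ and at all teeth,
$$
AV\ge\frac1{2M\bar h},\qquad V-\psi\ge\frac{2E}{M^2}=2R\mu_+M\bar h .
$$
At all remaining nodes, $AV\ge2R\mu$ and $V-\psi\ge\frac12$. Lemma
\ref{lm-Comp}(a) gives $u\le V$, and hence
\begin{equation}\label{eq-Ends}
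\xi_M\le2E,\qquad\xi_0\le2E+R\mu M^2 .
\end{equation}

\smallskip{\em The inner teeth.} For a node $y'$ and a multiple $t$ of
$\bar h$, summation by parts gives
\begin{equation}\label{eq-Hat}
2u(y')-u(y'-t)-u(y'+t)=\sum_y\bar h\,(t-|y-y'|)_+\,s(y).
\end{equation}
The weights on the right sum to $t^2$. Since $s>0$, the function $u$ is
concave, and so $u\ge H-\frac12$ on $[-1,1]$. Between the teeth, therefore,
$s\le R\mu_+/(H-\frac12)\le\frac14$. At a tooth, $s\le R\mu_+M^2/\xi_j$. Apply
\eqref{eq-Hat} with $y'=y_j$ and $t=1/M$, and note that the corresponding
difference of $\omega$ equals $1/M^2$. We obtain
$$
\xi_{j-1}-2\xi_j+\xi_{j+1}\ge\frac34-\frac E{\xi_j},\qquad0<j<M .
$$
In particular, this second difference exceeds $\frac12$ wherever $\xi_j>4E$.

Now let $Y_j\ge4E$, $i\le j\le M$, be a sequence whose second differences are
at most $\frac12$. If $Y_j\ge\xi_j$ for $j=i$ and $j=M$, then the same holds
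in between, because $\xi-Y$ cannot have a positive interior maximum. We use
this twice, together with \eqref{eq-Ends}. The choice $i=0$,
$Y_j=\frac14+\frac14(\frac M2-j)_+^2$ gives
\begin{equation}\label{eq-Bot}
\mu=\mu_-\quad\Longrightarrow\quad\xi_j\le\tfrac14\ \text{ for }j\ge M/2 .
\end{equation}
The choice $Y_i=\frac12$, $Y_j=4E$ for $j>i$ gives, for $i\le M-2$,
\begin{equation}\label{eq-Next}
\xi_i\le\tfrac12\quad\Longrightarrow\quad\xi_{i+1}\le4E .
\end{equation}

\smallskip{\em The shelf.} Let $\mu=\mu_+$. The function $Z=u-H+\frac12$ is
concave and positive on $[-1,1]$. Hence $Z\le2Z(0)$ there. On the shelf
$-1<y<0$ we thus have $x=Z+\frac12\le2Z(0)+\frac12$. Apply \eqref{eq-Hat} with
$y'=0$ and $t=1$. The weights of the shelf nodes sum to
$\frac{1-\bar h}2\ge\frac14$, so
$$
2Z(0)\ge\frac14\cdot\frac{\gamma\mu_+}{2Z(0)+\frac12}.
$$
Since $\gamma\mu_+=72$, it follows that $Z(0)\ge2$. By concavity,
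$Z(y)\ge2(1-y)$ on $[0,1]$. Hence
$x(y_j)=Z(y_j)-\frac12(1-y_j^2)\ge1-y_j$, and
\begin{equation}\label{eq-Top}
\mu=\mu_+\quad\Longrightarrow\quad\xi_j\ge M\ \text{ for }j<M .
\end{equation}

\smallskip{\em Counting the segments.} Take a part of the path that leads from
$\mu_+$ to $\mu_-$ and stays between these levels. For $M/2\le j<M$, let $t_j$
be the first moment at which $\xi_j=\frac12$. It exists by \eqref{eq-Top} and
\eqref{eq-Bot}. Let $j\le M-2$. By \eqref{eq-Next}, $\xi_{j+1}\le4E$ at the
moment $t_j$. Therefore $t_{j+1}<t_j$, and between these moments $\xi_{j+1}$
decreases by a factor of at least $\frac1{8E}$. By Lemma \ref{lm-Seg}, the
path has a vertex in $(t_{j+1},t_j)$. These $M/2-1$ intervals are disjoint, so
there are at least $M/2$ segments.
\end{proof}

\begin{theorem}\label{th-Low}
Let $d=1$.

{\rm(a)} For all $\gamma$ and $R$ there are constants $c,C>0$ with the
following property. For every large $N$ there are an obstacle and a level
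$\eps$ such that every polygonal path in $\cN(\gamma,R)$ leading from
$\mu\ge C\eps$ to $\mu\le\eps$ has at least $cN^{1/3}$ segments.

{\rm(b)} There exist one obstacle $\psi\in C^\infty[0,1]$, mesh sizes
$h_k\to0$, and accuracies $\eps_k$ with $\ln\frac1{\eps_k}\le h_k^{-1/k}$,
such that the following holds for all $\gamma$, $R$ and all large $k$. On the
mesh $h_k$, every polygonal path in $\cN(\gamma,R)$ leading from
$\mu\ge\frac1k$ to $\mu\le\eps_k$ has at least $h_k^{-1/3+1/k}$ segments.
\end{theorem}
\begin{proof}
Take an obstacle $\psi_1\le0$ that vanishes on an open interval $I_2$. Part
(a) is Lemma \ref{lm-Comb} for this obstacle.

For (b) we proceed by induction on $k\ge2$. Suppose that $\psi_{k-1}$ equals
its maximum on an open interval $I_k$. Apply Lemma \ref{lm-Comb} with
$\gamma=\frac1k$, $R=k$ and a mesh size $h_k$. Put
$$
\lambda_k=h_k^{k+1},\qquad\psi_k=\psi_{k-1}+\lambda_k\omega,\qquad
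\eps_k=c_*\lambda_k^2 .
$$
The constants of the lemma do not depend on $h_k$. So we can take
$h_k\le\frac1k$ small enough to ensure
$$
\|\lambda_k\omega\|_{C^k}\le2^{-k},\qquad C_*\lambda_k^2\le\tfrac1k,\qquad
c_*\ge h_k^{1/k},\qquad\ln\tfrac1{\eps_k}\le h_k^{-1/k}.
$$
Let $I_{k+1}\subset I_k$ be the interval from property (i). On it, $\psi_k$
equals its maximum.

The functions $\psi_k$ converge in $C^\infty$ to an obstacle $\psi$. All terms
added after step $k$ are supported in $I_{k+1}$, which contains no nodes of
the mesh $h_k$. So $\psi$ and $\psi_k$ define the same discrete problem on
this mesh. Finally, $\cN(\gamma,R)\subset\cN(\frac1k,k)$ for large $k$.
\end{proof}

For the obstacle in part (b), method \eqref{met} started as in Lemma
\ref{lm-Start} needs more than any fixed power of $\ln\frac1{\eps_k}$
iterations. Thus Theorem \ref{th-Main} is false without Assumption \ref{ass}.

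\section{Discussion}\label{sc-Disc}

\subsection{The assumption}

The inequality $\Delta\psi\le0$ on $\Lambda$ holds automatically, and its
strict form is the usual nondegeneracy condition of free boundary theory. For
$d=1$, Assumption \ref{ass} holds whenever $\psi''<0$ and $\max\psi>0$. For
obstacles with constant negative Laplacian, the absence of singular points is
a generic property in dimensions $d\le4$ \cite{FRS}.

The assumption concerns only the continuous solution. On a particular mesh,
both $x$ and $s$ may vanish, or be arbitrarily small, at many nodes near
$\Gamma$. The last case in the proof of Theorem \ref{th-Rho} shows that such
nodes do not shorten the steps, however small $\mu$ is.

\subsection{Scope of the results}

Theorem \ref{th-Rho} is a statement about the whole neighborhood, and not
about one algorithm. By Lemma \ref{lm-Dir}, it bounds the relative size of
every Newton direction with $|r|\le Cxs$, including the pure predictor and
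centering directions.

We have treated the standard finite-difference Laplacian on a cube, in exact
arithmetic. The proof relies on the discrete maximum principle and on the
pointwise consistency bounds \eqref{eq-Cons}, so it does not cover general
finite element meshes. The constants depend on the obstacle, and we have not
tried to estimate them. The lower bounds apply to paths in two-sided
neighborhoods. They do not restrict algorithms of other kinds, such as the one
in \cite{CPW}.

Our upper and lower bounds leave one case undecided. We do not know what
happens when $\Delta\psi<0$ but the free boundary has singular points. Near
such a point the contact set is thin, and the absorption used in the proof of
Theorem \ref{th-Rho} may be too weak. {\em For a smooth obstacle with
$\Delta\psi<0$ and an arbitrary free boundary, is the number of iterations of
method \eqref{met} bounded by a power of $\ln\frac1\eps$, uniformly in the
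mesh size?}

\begin{thebibliography}{99}

\bibitem{ABGJ} X. Allamigeon, P. Benchimol, S. Gaubert and M. Joswig,
Log-barrier interior point methods are not strongly polynomial,
\emph{SIAM J. Appl. Algebra Geom.} 2 (2018) 140--178.

\bibitem{BC} F. Brezzi and L. A. Caffarelli, Convergence of the discrete free
boundaries for finite element approximations, \emph{RAIRO Anal. Num\'er.} 17
(1983) 385--395.

\bibitem{Caf} L. A. Caffarelli, The regularity of free boundaries in higher
dimensions, \emph{Acta Math.} 139 (1977) 155--184.

\bibitem{CPW} L. Chen, R. Peng and D. Wang, 2-norm flow diffusion in
near-linear time, \emph{Proc. FOCS}, 2021.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz and L. Tartar, On a Dirichlet
problem with a singular nonlinearity, \emph{Comm. Partial Differential
Equations} 2 (1977) 193--222.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, Generic regularity of free
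boundaries for the obstacle problem, \emph{Publ. Math. IH\'ES} 132 (2020)
181--292.

\bibitem{Fri} A. Friedman, \emph{Variational Principles and Free-Boundary
Problems}, Wiley, New York, 1982.

\bibitem{Gon} J. Gondzio, Interior point methods 25 years later,
\emph{European J. Oper. Res.} 218 (2012) 587--601.

\bibitem{KS} B. Keith and T. M. Surowiec, Proximal Galerkin: a
structure-preserving finite element method for pointwise bound constraints,
\emph{Found. Comput. Math.} (2024).

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary
problems, \emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977) 373--391.

\bibitem{KMY} M. Kojima, S. Mizuno and A. Yoshise, A primal-dual interior
point algorithm for linear programming, in \emph{Progress in Mathematical
Programming}, Springer, New York, 1989, 29--47.

\bibitem{LST} C.-H. Liu, A. Sidford and T.-W. Tu, Near-optimal parallel
M-matrix scaling, arXiv:2610.22302, 2026.

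\bibitem{Loi} S. Loisel, Algorithm MGB to solve highly nonlinear elliptic PDEs
in $\tilde O(n)$ FLOPS, arXiv:2306.10183, 2023.

\bibitem{NT} Yu. Nesterov and M. J. Todd, Self-scaled barriers and
interior-point methods for convex programming, \emph{Math. Oper. Res.} 22
(1997) 1--42.

\bibitem{NTu} Yu. Nesterov and L. Tun\c{c}el, Local superlinear convergence of
polynomial-time interior-point methods for hyperbolicity cone optimization
problems, \emph{SIAM J. Optim.} 26 (2016) 139--170.

\bibitem{PH} I. P. A. Papadopoulos and M. Hinterm\"uller, Mesh-dependent
iteration count growth in primal-dual active set strategies, arXiv:2607.26622,
2026.

\bibitem{PTW} U. Pr\"ufert, F. Tr\"oltzsch and M. Weiser, The convergence of
an interior point method for an elliptic control problem with mixed
control-state constraints, \emph{Comput. Optim. Appl.} 39 (2008) 183--218.

\bibitem{TY} M. J. Todd and Y. Ye, A lower bound on the number of iterations
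of long-step primal-dual linear programming algorithms, \emph{Ann. Oper. Res.}
62 (1996) 233--252.

\bibitem{UU} M. Ulbrich and S. Ulbrich, Primal-dual interior-point methods for
PDE-constrained optimization, \emph{Math. Program.} 117 (2009) 435--485.

\bibitem{Vla} A. Vladu, Breaking the barrier of self-concordant barriers:
faster interior point methods for M-matrices, \emph{Proc. STOC}, 2025;
arXiv:2504.20619.

\bibitem{Wei} M. Weiser, Interior point methods in function space,
\emph{SIAM J. Control Optim.} 44 (2005) 1766--1786.

\bibitem{Wri} S. J. Wright, \emph{Primal-Dual Interior-Point Methods}, SIAM,
Philadelphia, 1997.

\end{thebibliography}
\end{document}
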